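\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}

\title[Continua of Equilibria without Smoothness or Irreducibility]{Global Continua of Positive Equilibria for Quasilinear Age-Structured Equations without Smoothness or Irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Equilibria of an age-structured population with density-dependent diffusion solve a quasilinear parabolic equation with a nonlocal initial condition. We prove that continuity, positivity, compactness of the feedback, and a spectral gap yield a global continuum of positive equilibria along which the net reproduction number equals one. No convexity, differentiability, or irreducibility is needed, and counterexamples show that the last three assumptions cannot be dropped. For diffusion with measurable coefficients we obtain equilibria on a parameter interval which is optimal in the monotone case.
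\end{abstract}

\maketitle

\section{Introduction}

Consider a population whose members differ by their age $a\in J:=[0,a_m)$, where $a_m\in(0,\infty]$, and by their position in space. A standard abstract model for its density $u=u(t,a)$, with values in an ordered Banach space $E_0$, is
\begin{align*}
&\partial_tu+\partial_au+A(v,a)u+\mu(v,a)u=0\ ,&& t>0\ ,\quad a\in J\setminus\{0\}\ ,\\
&u(t,0)=\lambda\int_0^{a_m}b(v,a)\,u(t,a)\,\rd a\ ,&& t>0\ ,
\end{align*}
see \cite{W18}. The operator $A$ describes dispersal, and $\mu\ge0$ and $\lambda b\ge0$ are the rates of death and birth. They depend on an environment $v=\Gamma u$ created by the population, such as the local total population or the density itself. Put $\A(v):=A(v,\cdot)+\mu(v,\cdot)$ and $\ell(v)u:=\int_0^{a_m}b(v,a)u(a)\,\rd a$. Equilibria are then the solutions of
\begin{align}
&\partial_au+\A(\Gamma u)u=0\ ,\qquad a\in J\setminus\{0\}\ ,\label{1}\\
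&u(0)=\lambda\,\ell(\Gamma u)u\ .\label{2}
\end{align}
Following one generation through its life in a fixed environment $v$ defines a linear operator $Q(v)$. If $R(v)$ is its spectral radius, then $\lambda R(v)$ is the net reproduction number. One expects positive equilibria to branch off from $u=0$ at $\lambda_0=1/R(0)$ and to persist globally.

Global bifurcation was established by Cushing \cite{Cushing} for models without diffusion, and in \cite{DMS} for linear diffusion. Walker treated local bifurcation for quasilinear problems in \cite{W09}, and global bifurcation for nonlinearities of lower order in \cite{W10}. The closest work to ours is his paper \cite{W13} on the quasilinear case, see also the survey \cite{W18}. Its main result \cite[Thm.~3.3]{W13} gives a continuum of positive solutions on which $(\lambda,u)$ is unbounded or reaches the boundary of the domain of definition. The hypotheses include $C^1$-dependence on $u$, maximal regularity of all convex combinations of $\A(0)$ and $\A(u)$, separability, a compactly embedded domain, a cone with interior points, and strong positivity of $Q(0)$. In \cite[Thm.~4.1]{W13} convexity and separability are traded for analyticity, with a simple principal eigenvalue of $Q(0)$. The proofs rest on bifurcation theory for differentiable Fredholm maps \cite{BT,SW}, which has since been refined in \cite{LGS}.

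Two further results should be mentioned. If the data are norm continuous and $\ell(v)$ is compact, then the existence of \emph{some} unbounded positive continuum can be deduced from Dancer's theorem on completely continuous maps in cones \cite{Dancer}. We do not claim this as new. That theorem does not, however, relate $\lambda$ to $R(\Gamma u)$, and it does not say that the population becomes large. Calsina and Farkas \cite[Sect.~2.2]{CF} obtain a steady state of reducible models by applying Kakutani's theorem to the set of positive eigenvectors. They assume a finite-dimensional environment, a spectral bound that is monotone along rays, and a semisimple leading eigenvalue.

In this paper we remove all the hypotheses of \cite{W13} listed above and strengthen the conclusion. After the preparations of Section~\ref{S2}, we construct in Section~\ref{S3} a continuum emanating from $(\lambda_0,0)$ on which $\lambda R(\Gamma u)=1$, even if $Q(v)$ is reducible or not compact. It contains equilibria of every size, unless the environment leaves the domain of definition or $R$ falls to the essential spectral radius. The proof combines the eigenvector correspondence of \cite{CF} with a cut-off argument of the kind used in topological transversality \cite{GD}. In Section~\ref{S4} we show that the compactness, positivity, and gap conditions are needed. In Section~\ref{S5} we treat density-dependent diffusion with measurable coefficients and possibly infinite maximal age. For self-limiting populations we find a positive equilibrium for every $\lambda>\lambda_0$. For linear diffusion and monotone rates we determine the exact range of $\lambda$ up to its endpoints.

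\section{Preliminaries}\label{S2}

\subsection{General assumptions}
We write $\ml(E,F)$ for the bounded linear operators between Banach spaces. For $B\in\ml(E)$, the spectral radius is $r(B)$, and $r_e(B)$ is the spectral radius modulo compact operators. Thus $r_e(B)=0$ if $B$ is compact, and the spectrum of $B$ in $\{|z|>r_e(B)\}$ consists of isolated eigenvalues of finite algebraic multiplicity. We say that $B_j\to B$ \emph{compactly} if $B_j\to B$ strongly and $((B_j-B)w_j)$ is relatively compact for every bounded sequence $(w_j)$. This covers both norm convergence and collectively compact convergence \cite{Anselone}.

Let $E_0$ be a real Banach space ordered by a closed convex cone $E_0^+$ with $E_0^+\cap(-E_0^+)=\{0\}$. Let $E_1$ be a Banach space which is densely, but not necessarily compactly, embedded in $E_0$. Fix $p\in(1,\infty)$ and set
$$
\E_0:=L_p(J,E_0)\ ,\quad \E_1:=L_p(J,E_1)\cap W_p^1(J,E_0)\ ,\quad E:=(E_0,E_1)_{1-1/p,p}\ .
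$$
Then $\E_1\hookrightarrow BUC(J,E)$ by \cite[III.Thm.~4.10.2]{Amann}. Put $E^+:=E\cap E_0^+$, and let $\E_1^+$ consist of the functions in $\E_1$ with values in $E^+$. Given a further Banach space $\F$, we assume that
\begin{equation}\label{H1}
E^+-E^+\text{ is dense in }E\ ,\quad\text{and}\quad \Gamma\in\ml(\E_1,\F)\text{ is compact}\ .
\end{equation}
Let $\F^+$ be the closure of $\Gamma(\E_1^+)$, and let $\Sigma$ be a relatively open subset of $\F^+$ containing $0$. For each $v\in\Sigma$ let $\A(v)\in\ml(\E_1,\E_0)$ and $\ell(v)\in\ml(\E_1,E)$ be given such that, for every $w\in E$,
\begin{equation}\label{H2}
\partial_au+\A(v)u=0\ ,\ u(0)=w\quad\text{has a unique solution } u=P(v)w\in\E_1\ .
\end{equation}
By the closed graph theorem, $P(v)\in\ml(E,\E_1)$. We set
$$
Q(v):=\ell(v)P(v)\in\ml(E)\ ,\qquad R(v):=r(Q(v))\ ,
$$
and we suppose that
\begin{gather}
P(v)E^+\subset\E_1^+\ \text{ and }\ Q(v)E^+\subset E^+\quad\text{for } v\in\Sigma\ ,\label{H3}\\
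P(v_j)\to P(v)\text{ strongly and }Q(v_j)\to Q(v)\text{ compactly if }v_j\to v\text{ in }\Sigma\ ,\label{H4}\\
r_e(Q(0))<R(0)=:1/\lambda_0\ .\label{H5}
\end{gather}
By the uniform boundedness principle, $P(v)w$ and $Q(v)w$ are jointly continuous in $(v,w)$. A pair $(\lambda,u)$ with $\Gamma u\in\Sigma$ solves \eqref{1}, \eqref{2} precisely when
\begin{equation}\label{sol}
u=P(\Gamma u)u(0)\ ,\qquad u(0)=\lambda Q(\Gamma u)u(0)\ .
\end{equation}
We call it a \emph{positive solution} if $\lambda>0$ and $u\in\E_1^+\setminus\{0\}$.

\begin{rem}\label{R1}
The hypotheses of \cite[Thm.~3.3]{W13} or \cite[Thm.~4.1]{W13}, together with the sign condition on the birth rate, imply \eqref{H1}--\eqref{H5}. In this case every $Q(v)$ is compact.
\end{rem}

\begin{proof}
Let $\Gamma$ be the compact embedding of $\E_1$ in $\F$ assumed there. Let $\Sigma$ consist of those points of $\F^+$ at which the data are defined and $\A(v)$ has maximal regularity. This set is relatively open and contains all positive $u\in\E_1$ admitted in \cite{W13}. The maps $P$ and $Q$ are norm continuous on it, and \eqref{H3} follows by density. A cone with interior points satisfies \eqref{H1}. Finally, $\ell(v)$ takes values in a space compactly embedded in $E$, and $Q(0)$ has a positive eigenvalue.
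\end{proof}

\subsection{The principal eigenvectors}
Let $B\in\ml(E)$ be positive. We use the Krein--Rutman theorem in the form of \cite[Cor.~2.2]{Nussbaum}: if $r_e(B)<r(B)$, then $r(B)$ is an eigenvalue of $B$ and of its dual $B'$, with positive eigenvectors. We also note that
\begin{equation}\label{sub}
w\in E^+\setminus\{0\}\ ,\quad \lambda\ge0\ ,\quad w\le\lambda Bw\qquad\Longrightarrow\qquad\lambda r(B)\ge1\ ,
\end{equation}
since otherwise $w\le(\lambda B)^nw\to0$. The next lemma follows the lines of \cite{Anselone}.

\begin{lem}\label{spec}
Let $B_j\to B$ compactly in $\ml(E)$.
\begin{itemize}
\item[(a)] We have $\limsup_j r(B_j)\le r(B)$.
\item[(b)] If $r_e(B)<r(B)$, then $r(B_j)\to r(B)$, and $r_e(B_j)<r(B_j)$ for large $j$. Moreover, every sequence of unit vectors with $B_jw_j=r(B_j)w_j$ has a subsequence converging to some $w$ with $Bw=r(B)w$.
\end{itemize}
\end{lem}

\begin{proof}
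We work in the complexification. The operators $D_j:=B_j-B$ are uniformly bounded, so $D_jy_j\to0$ whenever $(y_j)$ is relatively compact. Let $K$ be a compact subset of the resolvent set of $B$, and put $G(z):=(z-B)^{-1}$. If $z_j\in K$ and $\|w_j\|\le1$, then $(G(z_j)D_jG(z_j)w_j)$ is relatively compact, so that $(D_jG(z_j))^2w_j\to0$. Hence
$$
\sup_{z\in K}\|(D_jG(z))^2\|\longrightarrow0\ .
$$
For large $j$ the operators $z-B_j=(1-D_jG(z))(z-B)$, $z\in K$, therefore have uniformly bounded inverses $G_j(z)$, and $G_j(z)-G(z)=G_j(z)D_jG(z)\to0$ strongly. Taking for $K$ a large annulus with inner radius $r(B)+\ve$ proves (a).

For (b), choose $\rho\in(r_e(B),r(B))$ such that the circle $|z|=\rho$ does not meet the spectrum of $B$. The Riesz projection
$$
\Pi:=1-\frac1{2\pi i}\int_{|z|=\rho}G(z)\,\rd z
$$
is nonzero and has finite rank. The corresponding projections for $B_j$ converge strongly to $\Pi$, so $r(B_j)>\rho$ for large $j$. Since $\rho$ can be taken arbitrarily close to $r(B)$, we get $r(B_j)\to r(B)$. The operator $N:=B(1-\Pi)$ satisfies $r(N)<\rho$, and $N+D_j\to N$ compactly. As $B_j=N+D_j+B\Pi$, part (a) gives $r_e(B_j)\le r(N+D_j)<\rho$ for large $j$. Finally,
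$$
(r(B)-N)w_j=B\Pi w_j+D_jw_j+(r(B)-r(B_j))w_j\ .
$$
The right-hand side is relatively compact and $r(B)-N$ is invertible. Thus a subsequence of $(w_j)$ converges, and its limit satisfies $Bw=r(B)w$.
\end{proof}

By Lemma~\ref{spec}, the set
$$
\mO:=\{v\in\Sigma\,;\,r_e(Q(v))<R(v)\}
$$
is relatively open in $\F^+$, and $R$ is continuous on $\mO$. If all $Q(v)$ are compact, then $\mO=\{R>0\}$ and $R$ is continuous on all of $\Sigma$. For $v\in\mO$,
$$
W(v):=\{w\in E^+\,;\,Q(v)w=R(v)w\}
$$
is a convex cone different from $\{0\}$. We shall work with the set
$$
\fS:=\{(\lambda,u)\in(0,\infty)\times\E_1^+\,;\ \Gamma u\in\mO\,,\ \eqref{sol}\text{ holds}\,,\ \lambda R(\Gamma u)=1\}\ .
$$
It contains $(\lambda_0,0)$, and all its other points are positive solutions. The map $u\mapsto(1/R(\Gamma u),u)$ is a homeomorphism from
$$
Z:=\{u\in\E_1^+\,;\ \Gamma u\in\mO\,,\ u\in P(\Gamma u)W(\Gamma u)\}
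$$
onto $\fS$.

\begin{lem}\label{compact}
Let $X\subset\E_1^+$ be closed and bounded, and suppose that $K:=\overline{\Gamma(X)}$ is contained in $\mO$. Then $Z\cap X$ and
$$
\mG:=\{(v,w)\,;\,v\in K\,,\ w\in W(v)\,,\ \|w\|_E=1\}
$$
are compact.
\end{lem}

\begin{proof}
The set $K$ is compact by \eqref{H1}, so $\mG$ is compact by \eqref{H4} and Lemma~\ref{spec}(b). A sequence in $Z\cap X$ can be written as $u_j=t_jP(\Gamma u_j)w_j$, where $(\Gamma u_j,w_j)\in\mG$ and $t_j=\|u_j(0)\|_E$ is bounded. Along a subsequence, $t_j\to t$ and $(\Gamma u_j,w_j)\to(v,w)\in\mG$. Then $u_j\to u:=tP(v)w$ in $\E_1$. Hence $\Gamma u=v$ and $u\in Z\cap X$.
\end{proof}

\section{Global Continua}\label{S3}

Two classical facts are needed. By Whyburn's lemma \cite[Ch.~I]{Whyburn}, if a component $C$ of a compact metric space misses a closed subset $D$, then the space is the disjoint union of two compact sets containing $C$ and $D$, respectively. By Kakutani's theorem in Banach spaces \cite{BK}, a set-valued self-map of a nonempty compact convex set has a fixed point if its graph is closed and its values are nonempty and convex.

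\begin{thm}\label{main}
Suppose \eqref{H1}--\eqref{H5}, and let $\fC$ be the connected component of $\fS$ containing $(\lambda_0,0)$. Then $\fC\setminus\{(\lambda_0,0)\}$ consists of positive solutions to \eqref{1}, \eqref{2} with $\lambda R(\Gamma u)=1$, and at least one of the following holds:
\begin{itemize}
\item[(i)] the norm $\|u\|_{\E_1}$ takes every value in $[0,\infty)$ on $\fC$;
\item[(ii)] there are $(\lambda_j,u_j)\in\fC$ with $\Gamma u_j\to v\in\F^+\setminus\Sigma$;
\item[(iii)] there are $(\lambda_j,u_j)\in\fC$ with $\Gamma u_j\to v\in\Sigma$ and $r_e(Q(v))=R(v)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $C$ be the component of $0$ in $Z$, and assume that (i)--(iii) all fail. Being connected, $C$ is then bounded, and the compact set $\overline{\Gamma(C)}$ lies in $\mO$. Since $\F^+\setminus\mO$ is closed, there is $\ve>0$ such that Lemma~\ref{compact} applies to
$$
X:=\{u\in\E_1^+\,;\,\operatorname{dist}(u,C)\le\ve\}\ .
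$$
Put $D:=\{u\in\E_1^+\,;\,\operatorname{dist}(u,C)\ge\ve\}$. The set $C$ is a component of the compact set $Z\cap X$ and misses $D$. Hence $Z\cap X$ is the disjoint union of compact sets $Z_1$ and $Z_2$ with $0\in Z_1$ and $Z_1\cap D=\emptyset$. Choose a continuous function $\eta:\E_1^+\to[0,1]$ with
$$
\eta=1\ \text{ on }Z_1\ ,\qquad\eta=0\ \text{ on }Z_2\cup D\ .
$$

Next we normalize the eigenvectors in a way that preserves convexity. If $(v,w)\in\mG$, then $-w\notin E^+$, so the Hahn--Banach theorem gives a positive functional on $E$ whose value at $w$ exceeds $1$. As $\mG$ is compact, a finite sum $\phi$ of such functionals satisfies $\phi(w)>1$ for all $(v,w)\in\mG$. Therefore
$$
\mG_1:=\{(v,w)\,;\,v\in K\,,\ w\in W(v)\,,\ \phi(w)=1\}
$$
is compact, being the image of $\mG$ under $(v,w)\mapsto(v,w/\phi(w))$. Its fibre over each $v\in K$ is nonempty and convex. Fix a number
\begin{equation}\label{s}
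s>\sup_{u\in X}\phi(u(0))\ ,
\end{equation}
and define
$$
H(u):=\begin{cases}\{s\,\eta(u)P(\Gamma u)w\,;\,(\Gamma u,w)\in\mG_1\}\ ,&u\in X\ ,\\ \{0\}\ ,&u\in D\ .\end{cases}
$$
The two formulas agree on $X\cap D$, and the values of $H$ are nonempty and convex. Its graph is closed, since $X$ and $D$ are closed and $\mG_1$ is compact. All values lie in the closed convex hull $M$ of $\{0\}\cup\{sP(v)w\,;\,(v,w)\in\mG_1\}$, which is a compact subset of $\E_1^+$ by Mazur's theorem. Kakutani's theorem yields $u\in M$ with $u\in H(u)$.

If $u$ belonged to $D$, it would be $0$, which is not in $D$. Thus $u\in X$, and the definition of $H$ shows that
$$
u\in Z\cap X\ ,\qquad\phi(u(0))=s\,\eta(u)\ .
$$
If $u\in Z_1$, then $\phi(u(0))=s$, contrary to \eqref{s}. If $u\in Z_2$, then $\eta(u)=0$ and hence $u=0\in Z_1$, which is impossible as well.
\end{proof}

For compact $Q(v)$, as in \cite{W13}, we obtain a necessary and sufficient condition for bifurcation.

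\begin{cor}\label{cor}
Suppose \eqref{H1}--\eqref{H4} with $\Sigma=\F^+$, and let every $Q(v)$ be compact.
\begin{itemize}
\item[(a)] Positive solutions bifurcate from the trivial branch if and only if $R(0)>0$. In this case $\lambda_0$ is the smallest bifurcation value, and $\fC$ is closed and unbounded in $\R\times\E_1$.
\item[(b)] If $R>0$ on $\F^+$, then $\fC$ contains a positive solution with $\|u\|_{\E_1}=s$ for every $s>0$.
\end{itemize}
\end{cor}

\begin{proof}
Recall that $R$ is continuous. If positive solutions $(\lambda_j,u_j)$ converge to $(\lambda,0)$, then $\lambda_jR(\Gamma u_j)\ge1$ by \eqref{sub}, whence $\lambda R(0)\ge1$. Conversely, $R(0)>0$ means that \eqref{H5} holds. Passing to the limit in \eqref{sol} and in $\lambda R(\Gamma u)=1$ shows that $\fS$ is closed, and hence so is $\fC$. Alternative (ii) is void, and in case (iii) we have $R(v)=0$ and thus $\lambda_j\to\infty$. This gives (a). Under the assumption of (b), alternative (iii) is void too.
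\end{proof}

\begin{rem}
The identity $\lambda R(\Gamma u)=1$ is not automatic for reducible problems. Let $J=[0,1)$, $E_0=E_1=\R^2$, $\A=0$, $\Gamma u=\int_0^1(u_1+u_2)\,\rd a$, and $b(v)=\operatorname{diag}(2(1-v)_+,1)$. The solutions $u=(v,0)$, $\lambda=1/(2-2v)$, $0\le v<1$, form an unbounded continuum on which $u$ stays bounded. The set $\fC$ follows it only up to $v=1/2$. It then runs along the segment $u_1+u_2=1/2$, $\lambda=1$, and continues with $u=(0,v)$, $v\ge1/2$.
\end{rem}

We do not claim that $\fC$ is a curve. In particular, the analytic parametrization of \cite[Thm.~4.1]{W13} is not part of Theorem~\ref{main}.

\section{Necessity of the Assumptions}\label{S4}

In the following three examples $J=[0,1)$ and $\Sigma=\F^+$, and the data are real analytic in $v$.

\subsection{Compactness of $\Gamma$}
Let $E_0=E_1=\R$ and $p=3/2$. Let $\Gamma$ be the identity on $\F=\E_1=W_p^1(0,1)$, and set
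$$
\A(v)u:=(1-v')u\ ,\qquad \ell(v)u:=\int_0^1u\,\rd a\ .
$$
Every $\A(v)$ has maximal regularity, and $(P(v)w)(a)=w\,e^{-a+v(a)-v(0)}$. Thus all assumptions hold except compactness of $\Gamma$, and $\mO=\F^+$. A positive solution has no zeros and satisfies $(1-u)u'=-u$, that is,
$$
\ln u(a)-u(a)=\ln u(0)-u(0)-a\le-1-a\ .
$$
Hence $u(a)\ne1$ for $a\in(0,1]$. By connectedness, $u(1)<1$ on $\fC$. So the positive solutions on $\fC$ are decreasing with $u\le1$, and
$$
\int_0^1|u'|^{3/2}\,\rd a=\int_{u(1)}^{u(0)}\Big(\frac t{1-t}\Big)^{1/2}\rd t\le2\ ,\qquad\lambda\le\frac{u(0)}{u(1)}\le e^2\ .
$$
Thus $\fC$ is bounded, and none of (i)--(iii) occurs.

\subsection{Positivity of $Q(v)$}
Let $E_0=E_1=\R^2$, $\A=0$, $\Gamma u=\int_0^1(u_1+u_2)\,\rd a$, and
$$
\ell(v)u:=\begin{pmatrix}1&1\\1-v&1-v\end{pmatrix}\int_0^1u\,\rd a\ .
$$
Here $Q(0)$ is strongly positive and $R(v)=|2-v|$. A positive solution is constant, with $u_1=\lambda v$ and $u_2=\lambda(1-v)v$. This forces $0<v\le1$ and $\lambda=1/(2-v)$. So the positive solutions form a bounded set, and again none of (i)--(iii) occurs.

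Nonnegativity of the birth rate is part of the model in \cite{W13}, but the hypotheses of \cite[Thm.~3.3]{W13} record it only at $u=0$. The example, which satisfies those hypotheses with $\F=L_1(J,\R^2)$, shows that this is not enough.

\subsection{The spectral gap}
Let $E_0=E_1=L_1(0,1)$ with variable $x$, let $\A=0$, and put $U:=\int_0^1u\,\rd a$. Set
$$
\Gamma u:=\int_0^1U\,\rd x\ ,\qquad\ell(v)u:=(1-x)U+2e^{-v}x\,\Gamma u\ .
$$
Then $r_e(Q(v))=1$ for all $v$. The equation $2\int_0^1x(\rho-1+x)^{-1}\rd x=1$ has a root $\rho>1$, which is an eigenvalue of $Q(0)$. Hence \eqref{H1}--\eqref{H5} hold. A positive solution does not depend on $a$ and satisfies
$$
(\lambda^{-1}-1+x)\,u(x)=2ve^{-v}x\ ,\qquad v=\|u\|_{L_1}>0\ .
$$
This forces $\lambda\le1$, then $u\le2ve^{-v}$, and finally $v\le\ln2$. The set of all positive solutions is therefore bounded, and alternative (iii) cannot be omitted.

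\section{Example}\label{S5}

Let $\Om\subset\R^n$ be bounded, open, and connected. We take $V:=H_0^1(\Om)$ for Dirichlet conditions, or $V:=H^1(\Om)$ for Neumann conditions. In the second case $\Om$ is assumed to be Lipschitz. We consider
\begin{align}
&\partial_au-\operatorname{div}_x\big(d(U,a,x)\nabla_xu\big)+\mu(U,a,x)u=0\ ,\label{E1}\\
&u(0,x)=\lambda\int_0^{a_m}b(U,a,x)\,u(a,x)\,\rd a\ ,\qquad U(x):=\int_0^{a_m}\varrho(a)\,u(a,x)\,\rd a\ ,\label{E2}
\end{align}
with a weight $\varrho\in L_1(J)\cap L_\infty(J)$, $\varrho>0$. The functions $d,\mu,b$ of $(z,a,x)\in[0,\infty)\times J\times\Om$ are continuous in $z$ and measurable in $(a,x)$. We assume, for some $\delta,\beta>0$, that
\begin{equation}\label{E3}
d\ge\delta\ ,\quad\mu\ge\delta\ ,\quad0\le b\le\beta\varrho(a)\ ,\quad d,\mu\text{ are bounded for bounded }z\ .
\end{equation}
No growth condition is imposed on $d$ or $\mu$. The unweighted model with $\varrho\equiv1$ and bounded $b\geq0$ is brought into this form by writing $u=e^{-\omega a}\tilde u$. One takes $\omega=-1$ if $a_m<\infty$ and $\mu\ge0$, and $\omega=\frac12\inf\mu$ if $a_m=\infty$ and $\inf\mu>0$.

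We choose $p=2$, $E_1=V$, and $E_0=V'$, ordered by the nonnegative functionals. Then $E=L_2(\Om)$. With $\F:=L_2(\Om)$ and $\Gamma u:=U$, condition \eqref{H1} holds because $V$ is compactly embedded in $L_2(\Om)$. In this section, positive solutions are required in addition to belong to $L_\infty(J\times\Om)$, and \eqref{E1} is understood in $\E_0$. Note that $E^+$ has empty interior and that the operators below do not in general depend norm continuously on $U\in\F$.

\subsection{Frozen coefficients}
Call $(d,\mu,b)$ a \emph{frozen triple} if it satisfies \eqref{E3} and does not depend on $z$. It defines operators $\A$ and $\ell$ by
$$
\langle\A u,\psi\rangle=\int_\Om(d\,\nabla u\cdot\nabla\psi+\mu u\psi)\,\rd x\ ,\quad\psi\in V\ ,\qquad \ell u=\int_0^{a_m}bu\,\rd a\ .
$$
By Lions' theorem \cite[Ch.~XVIII]{DL}, the problem $\partial_au+\A u=f$, $u(0)=w$, has a unique solution $u=T(f,w)\in\E_1$ for $(f,w)\in\E_0\times E$. The norm of $T$ is bounded in terms of $\delta$, $\|d\|_\infty$, and $\|\mu\|_\infty$. Since the form is coercive on $V$, this includes $a_m=\infty$. Testing with the negative part of $u$ shows that $T$ is positive. As before, $P=T(0,\cdot)$ and $Q=\ell P$.

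Let $w\in E^+$ and $u=Pw$. Testing with $u$, with $(u-\|w\|_\infty)_+$, and with $\min\{u,\ve\}$ gives
\begin{gather}
\|u(a)\|_q\le\|w\|_q\ ,\qquad q=1,2,\infty\ ,\label{contr}\\
\iint\big(d|\nabla u|^2+\mu u^2\big)\le\|w\|_2^2\ ,\qquad \delta\iint_{\{u<\ve\}}|\nabla u|^2\le\ve\|w\|_1\ ,\label{energy}
\end{gather}
where double integrals are taken in $J\times\Om$.

We recall Nash's argument \cite{Nash}. The inequality $\|\psi\|_2^{2+4/n}\le C\|\psi\|_V^2\|\psi\|_1^{4/n}$ on $V$ shows that $y(a):=\|u(a)\|_2^2$ satisfies $y'\le-C^{-1}\delta\|w\|_1^{-4/n}y^{1+2/n}$. Hence $\|u(a)\|_2\le C'a^{-n/4}\|w\|_1$. The adjoint of $w\mapsto u(a)$ is a map of the same type, with the coefficients reflected in $(0,a)$. By duality,
\begin{equation}\label{ultra}
\|u(a)\|_\infty\le C'a^{-n/4}\|w\|_2\ ,\qquad C'=C'(\delta,\Om)\ .
\end{equation}
Finally, $u$ is locally H\"older continuous and satisfies the parabolic Harnack inequality \cite{AS}. A zero at $(a,x)\in(0,a_m)\times\Om$ would thus force $u=0$ on $(0,a)\times\Om$, and therefore
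\begin{equation}\label{strict}
Pw>0\ \text{ in }(0,a_m)\times\Om\quad\text{for }w\in E^+\setminus\{0\}\ .
\end{equation}

\begin{lem}\label{frozen}
\textup{(a)} For a frozen triple, $Q$ is compact, and $r(Q)>0$ if $b\not\equiv0$.

\textup{(b)} If uniformly bounded frozen triples $(d_j,\mu_j,b_j)$ converge almost everywhere to $(d,\mu,b)$, then $P_j\to P$ strongly and $Q_j\to Q$ compactly.
\end{lem}

\begin{proof}
In the situation of (b), dominated convergence gives $\A_j\to\A$ and $\ell_j\to\ell$ strongly. Hence $P_jw-Pw=T_j((\A-\A_j)Pw,0)\to0$ and $Q_jw\to Qw$. Let $(w_j)$ be bounded in $E$, so that $u_j:=P_jw_j$ is bounded in $\E_1$. By the Aubin--Lions lemma, a subsequence converges to some $u\in L_2(J,E)$ in $L_2((0,\tau),E)$ for each finite $\tau\le a_m$. Since $\varrho\in L_2(J)$, we get $\int_J\varrho\|u_j-u\|_2\,\rd a\to0$, and so
$$
Q_jw_j=\ell_j(u_j-u)+\ell_ju\longrightarrow\ell u\ .
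$$
For a constant sequence of triples this shows that $Q$ is compact, and then (b) follows.

If $b\not\equiv0$, there are $\ve>0$, a compact interval $I\subset(0,a_m)$, and a compact set $M\subset\Om$ of positive measure such that $\int_Ib\,\rd a\ge\ve$ on $M$. For $w=\mathbf 1_M$ we obtain $Qw\ge\ve\,(\min_{I\times M}Pw)\,w$. Now \eqref{strict} and \eqref{sub} give $r(Q)>0$.
\end{proof}

The point of the next estimate is that it does not involve upper bounds for $d$ and $\mu$.

\begin{lem}\label{apriori}
For $\Lambda>0$ there is $c(\Lambda)$, depending only on $\Lambda,\delta,\beta,\varrho$, and $\Om$, with the following property. If $w=\lambda Qw$ for a frozen triple, with $w\in E^+$ and $0<\lambda\le\Lambda$, then $u=Pw$ and $U=\Gamma u$ satisfy
$$
\|u\|_\infty\le c(\Lambda)\|w\|_2\ ,\qquad\|w\|_2\le c(\Lambda)\min\{\|w\|_1,\|U\|_1\}\ .
$$
\end{lem}

\begin{proof}
Choose $\tau\in(0,a_m)$ with $\Lambda\beta\int_0^\tau\varrho\,\rd a\le1/2$. By \eqref{contr}, the positive operator $Sf:=\Lambda\beta\int_0^\tau\varrho(a)(Pf)(a)\,\rd a$ has norm at most $1/2$ on $L_2(\Om)$ and on $L_\infty(\Om)$. We have
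$$
w\le\Lambda\beta U=Sw+g\ ,\qquad g:=\Lambda\beta\int_\tau^{a_m}\varrho u\,\rd a\ ,
$$
and $\|g\|_\infty\le C\|w\|_2$ by \eqref{ultra}. Iteration gives $w\le\sum_{i\ge0}S^ig$, whence $\|u\|_\infty\le\|w\|_\infty\le2C\|w\|_2$. The second estimate follows from $\|w\|_2^2\le\|w\|_\infty\|w\|_1$ and $w\le\Lambda\beta U$.
\end{proof}

\subsection{The range of the parameter}
We return to coefficients depending on $z$ and suppose that $b(0,\cdot,\cdot)\not\equiv0$. Let $Q(0)$ belong to the triple frozen at $z=0$. Then $\lambda_0:=1/r(Q(0))$ is finite by Lemma~\ref{frozen}.

If $d$ is bounded and converges almost everywhere to some $d_\infty$ as $z\to\infty$, we introduce a second threshold, in the spirit of \cite{BO}. For integers $k\ge\delta$ let $\A_k,\ell_k,T_k,P_k,Q_k$ now denote the operators of the frozen triple $(d_\infty,\mu_k,b_k)$, where
$$
\mu_k:=\min\Big\{k,\inf_{z\ge k}\mu(z,\cdot,\cdot)\Big\}\ ,\qquad b_k:=\sup_{z\ge k}b(z,\cdot,\cdot)\ ,
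$$
and put
$$
\lambda_\infty:=\sup_k\frac1{r(Q_k)}\in(0,\infty]\ .
$$

\begin{thm}\label{range}
Suppose \eqref{E3} and $b(0,\cdot,\cdot)\not\equiv0$. Then there is a connected set $\fC\subset\R\times\E_1$, consisting of $(\lambda_0,0)$ and of positive solutions to \eqref{E1}, \eqref{E2}, on which $\lambda+\|U\|_1$ is unbounded. Moreover:
\begin{itemize}
\item[(a)] Suppose that $b/\mu\to0$ almost everywhere as $z\to\infty$, or that $V=H_0^1(\Om)$ and $d\to\infty$ almost everywhere as $z\to\infty$. Then $\fC$ contains a positive solution for every $\lambda>\lambda_0$.
\item[(b)] Suppose that $d$ is bounded and converges almost everywhere as $z\to\infty$. Then $\fC$ contains a positive solution for every $\lambda$ with $\lambda_0<\lambda<\lambda_\infty$.
\item[(c)] Suppose that $d$ is independent of $z$, that $\mu$ is nondecreasing in $z$, and that $b$ is nonincreasing in $z$. Then there is no positive solution with $\lambda\notin[\lambda_0,\lambda_\infty]$.
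\end{itemize}
\end{thm}

\begin{proof}
\emph{The continuum.} Fix $N>\lambda_0$ and put $z_N:=\beta N^2c(N)\|\varrho\|_1$. For $v\in\F^+$ define $\A(v)$ and $\ell(v)$ by evaluating the coefficients at $z=\min\{v(x),z_N\}$. Every sequence converging in $\F$ has a subsequence converging almost everywhere. Hence Lemma~\ref{frozen} shows that \eqref{H2}--\eqref{H5} hold on $\F^+$, that all $Q(v)$ are compact, and therefore that $R$ is continuous. We apply Theorem~\ref{main} with
$$
\Sigma:=\{v\in\F^+\,;\ \|v\|_2<N\,,\ R(v)>1/N\}
$$
and call the resulting continuum $\fC_N$. On $\fC_N$ we have $\lambda<N$ and $\|u(0)\|_2\le\lambda\beta\|U\|_2\le\beta N^2$. By Lemma~\ref{apriori}, $u$ is bounded and $U\le z_N$. So the truncation is inactive, and $(\lambda,u)$ solves \eqref{E1}, \eqref{E2}.

Alternative (i) fails because the operators $P(v)$ are uniformly bounded, and (iii) fails because $\mO=\Sigma$. Thus (ii) occurs, which means that the supremum of $\max\{\lambda,\|U\|_2\}$ over $\fC_N$ equals $N$. The union $\fC$ of all $\fC_N$ is connected. For $\lambda\le\Lambda$ we have $\|U\|_2\le\|\varrho\|_1\|u(0)\|_2\le\|\varrho\|_1c(\Lambda)\|U\|_1$. Hence $\lambda+\|U\|_1$ is unbounded on $\fC$.

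If $\|u(0)\|_2$ is bounded on the positive solutions with $\lambda\le\Lambda$, then so is $\|U\|_1$. In that case $\fC$ has a point with $\lambda>\Lambda$, and by connectedness it contains a positive solution for each $\lambda\in(\lambda_0,\Lambda]$. It therefore suffices to prove such a bound for every $\Lambda$ in case (a), and for every $\Lambda<\lambda_\infty$ in case (b). We write $w:=u(0)$, and $d(U)$ for $d(U(x),a,x)$, and similarly for $\mu$ and $b$.

\emph{Proof of} (a). If $b/\mu\to0$, define $\theta_m\ge0$ on $\Om$ by
$$
\theta_m^2:=\int_J\sup_{z\ge m}\frac{b^2}{\mu}\,\rd a\ .
$$
The integrand is at most $\beta^2\varrho^2/\delta$, so $\|\theta_m\|_2\to0$ as $m\to\infty$ by dominated convergence. Where $U<m$ we have $w\le\Lambda\beta m$. Elsewhere $w\le\Lambda\theta_m(\int_J\mu(U)u^2\,\rd a)^{1/2}$. By \eqref{energy},
$$
\|w\|_1\le\Lambda\|\theta_m\|_2\|w\|_2+\Lambda\beta m|\Om|\ .
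$$
Since $\|w\|_2\le c(\Lambda)\|w\|_1$, a large $m$ gives the bound.

If $d\to\infty$, put instead $\theta_m^2:=\int_J\sup_{z\ge m}(\varrho^2/d)\,\rd a$. Again $\|\theta_m\|_2\to0$, and
$$
|\nabla(U-m)_+|\le\theta_m\Big(\int_Jd(U)|\nabla u|^2\,\rd a\Big)^{1/2}\ .
$$
Poincar\'e's inequality in $L_1(\Om)$, applied to $(U-m)_+\in H_0^1(\Om)$, and \eqref{energy} yield $\|U\|_1\le C\|\theta_m\|_2\|w\|_2+m|\Om|$. We conclude with $\|w\|_2\le c(\Lambda)\|U\|_1$.

\emph{Proof of} (b). Let $(\lambda_j,u_j)$ be positive solutions with $\lambda_j\le\Lambda$, $\lambda_j\to\lambda$, and $s_j:=\|u_j(0)\|_2\to\infty$. We must show that $\lambda\ge\lambda_\infty$. Put $y_j:=u_j/s_j$ and $w_j:=y_j(0)$. By \eqref{energy}, $(y_j)$ is bounded in $L_2(J,V)$. Along a subsequence, $y_j\rightharpoonup y$ in $L_2(J,V)$ and $w_j\rightharpoonup w$ in $E$. Lemma~\ref{apriori} gives $\int_\Om w_j\,\rd x\ge1/c(\Lambda)$, so $w\in E^+\setminus\{0\}$.

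Let $\chi_{j,m}$ be the indicator function of $\{U_j<m\}$. Then $\iint\varrho\,\chi_{j,m}y_j\le m|\Om|/s_j\to0$. Since $\varrho>0$, we may pass to a further subsequence such that, for every $m\in\N$,
\begin{equation}\label{ae}
\chi_{j,m}\,y_j\to0\quad\text{almost everywhere, and hence weakly in }L_2(J\times\Om)\ .
\end{equation}
We claim that
\begin{equation}\label{flux}
(d_\infty-d(U_j))\nabla y_j\rightharpoonup0\quad\text{in }L_2(J\times\Om,\R^n)\ .
\end{equation}
Put $\omega_m:=\sup_{z\ge m}|d(z,\cdot,\cdot)-d_\infty|$, and let $\psi\in L_2(J\times\Om,\R^n)$. We cover $J\times\Om$ by the sets $\{U_j\ge m\}$, $\{y_j<\ve\}$, and $\{\chi_{j,m}y_j\ge\ve\}$. Using both estimates in \eqref{energy}, we get
$$
\Big|\iint(d_\infty-d(U_j))\nabla y_j\cdot\psi\Big|\le C\Big(\|\omega_m\psi\|_2+\sqrt\ve\,\|\psi\|_2+\|\mathbf 1_{\{\chi_{j,m}y_j\ge\ve\}}\psi\|_2\Big)\ ,
$$
with $C$ independent of $j$, $m$, and $\ve$. Letting $j\to\infty$, then $\ve\to0$ and $m\to\infty$, proves \eqref{flux}.

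Now fix $k$. Since $\mu_k-\mu(U_j)\le k\chi_{j,k}$, we have $\partial_ay_j+\A_ky_j\le f_j$ in $\E_0$, where
$$
\langle f_j,\psi\rangle:=\int_\Om\big((d_\infty-d(U_j))\nabla y_j\cdot\nabla\psi+k\chi_{j,k}\,y_j\psi\big)\,\rd x\ ,\qquad\psi\in V\ .
$$
Hence $y_j\le T_k(f_j,w_j)$. By \eqref{ae} and \eqref{flux}, $f_j\rightharpoonup0$ in $\E_0$, so $y\le P_kw$. Distinguishing $U_j\ge k$ from $U_j<k$ in \eqref{E2}, we also find that $w_j\le\lambda_j\ell_ky_j+\Lambda\beta k/s_j$. In the limit,
$$
w\le\lambda\,\ell_ky\le\lambda Q_kw\ .
$$
Thus $\lambda r(Q_k)\ge1$ for every $k$ by \eqref{sub}, that is, $\lambda\ge\lambda_\infty$.

\emph{Proof of} (c). Let $(\lambda,u)$ be a positive solution, and choose an integer $k$ larger than $\|U\|_\infty$ and $\|\mu(U)\|_\infty$. Then $\mu(0)\le\mu(U)\le\mu_k$ and $b_k\le b(U)\le b(0)$. The positivity of the solution operators gives
$$
\lambda Q_kw\le w\le\lambda Q(0)w\ .
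$$
The second inequality and \eqref{sub} show that $\lambda\ge\lambda_0$. If $r(Q_k)=0$, then $\lambda_\infty=\infty$ and nothing is left to prove. Otherwise $Q_k'\phi=r(Q_k)\phi$ for some $\phi\in E^+\setminus\{0\}$. We have $\phi b_k\not\equiv0$, since $Q_k'\phi\ne0$. By \eqref{strict},
$$
r(Q_k)\langle\phi,w\rangle=\langle\phi,Q_kw\rangle=\iint\phi\,b_k\,P_kw>0\ .
$$
Testing $\lambda Q_kw\le w$ with $\phi$ now gives $\lambda\le1/r(Q_k)\le\lambda_\infty$.
\end{proof}

For instance, let $\mu=\mu_0(a,x)+\alpha(x)z$ be a logistic death rate with bounded $\mu_0\ge\delta$ and $\alpha\ge0$. If $\alpha>0$ almost everywhere, then positive equilibria exist for all $\lambda>\lambda_0$, whatever the admissible diffusion coefficient $d$. If $\alpha$ vanishes on part of the habitat and $d$ and $b$ do not depend on $z$, then (b) and (c) identify the range of $\lambda$ up to its two endpoints.

\end{document}
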